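\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\re}{\,{\rm Re}\,}

\begin{document}

\title{A sum rule for lepton number violation in theories with many
Standard Model copies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound lepton number violation (LNV) in theories where $N$ copies of
the Standard Model share a gauged $B-L$ symmetry broken at a scale $f$.
The known cancellation of LNV amplitudes in this scenario holds for
renormalizable couplings of a special form, and it is removed by gauge
invariant operators which black holes can induce. We show that such
operators, of any dimension, obey a single sum rule that involves only
energies below the gravity cutoff. At leading order in the remaining
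couplings it limits the effective Majorana mass to $2\pi f/\sqrt{N\ell}$,
where $\ell$ is an explicit logarithm, for arbitrary flavor structure and
sterile neutrino mixing. The power of $N$ and the coefficient $2\pi$ are
optimal. We also obtain explicit bounds on LNV contact amplitudes with any
number of particles and derivatives. For $N=10^{32}$ and TeV scale
breaking, the effective mass of neutrinoless double beta decay is below
$0.45$~meV, and the four- and six-fermion couplings lie more than two
orders of magnitude below their experimental limits.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-1}

In a theory containing $N$ copies of the Standard Model (SM), gravity
becomes strong at the scale
\beq\label{species}
\Lambda\simeq M_P/\sqrt{N},
\eeq
so that $N\simeq10^{32}$ removes the electroweak hierarchy problem
\cite{Dvali:2007hz,Dvali:2007wp}. The same multiplicity can account for
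small Dirac neutrino masses \cite{DR}. The price is that black holes,
which respect no global symmetry, may generate lepton number violating
(LNV) operators suppressed only by powers of a TeV.

Dvali and Redi observed that unitarity forces a field shared by all copies
to couple weakly to each of them, and they proposed to protect the proton
by gauging the total baryon number \cite{DR}. Kovalenko, P\"as and Schmidt
gauged a common $B-L$, broke it with a singlet $S$ below the cutoff, and
found LNV amplitudes of order $N^{-2}$ \cite{KPS}. Their result concerns
one flavor, renormalizable couplings, and mass matrices with equal
off-diagonal entries. It rests on the absence of a left-handed Majorana
mass, as does the cancellation known from low scale seesaw models
\cite{Blennow,Dekens}. They noted that it fails if the sterile states
reach 100~MeV.

Later work introduced three flavors and Weinberg operators
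\cite{Ettengruber}, and confronted models with many sectors with data on
oscillations and on neutrinoless double beta decay ($0\nu\beta\beta$)
\cite{EZE,LEE}. We know of no bound, however, that covers all the LNV
operators which the gauge symmetry allows. Every $\Delta L=2$ operator of
the SM becomes gauge invariant when multiplied by $S$ or $S^\dagger$, and
already $S(LH)^2$ removes the cancellation. Whether the operators induced
by black holes are harmless has therefore remained open.

Here we answer this question. We derive the sum rule (\ref{sumrule}) and
deduce from it the bound (\ref{main1}) on neutrino exchange, which we show
to be sharp, and the bounds (\ref{main2}) and (\ref{main3}) on contact
operators of arbitrary dimension.

Our tools have precedents. Bounding a coupling by the positivity of a
propagator goes back to Refs.~\cite{LSZ,GI}, and the fermion contribution
to a Goldstone decay constant is that of Pagels and Stokar \cite{PS}. A
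species argument for axions appears in Ref.~\cite{Seo}. Unitarity bounds
for a single copy are known for Majorana masses \cite{MNW}, for vectors
coupled to broken lepton currents \cite{EHKT}, and for multiparticle
contact amplitudes \cite{BLP,DLX}. We also use the passivity argument of
network theory \cite{YCC}, and the description of operators by harmonic
polynomials due to Henning and Melia \cite{HM}.

\section{Model Framework}
\label{sec-2}

As in Ref.~\cite{KPS}, the gauge group is
\beq
\prod_{i=1}^N\left(SU_{3c}\times SU_{2W}\times U_y\right)_i
\times U_{1(B-L)} .
\eeq
An unbroken discrete group permutes the copies transitively. The cyclic
group $Z_N$ is sufficient. The Lagrangian contains all local operators
allowed by these symmetries, with arbitrary coefficients.

The singlet $S$ has $B-L$ charge $+2$ and is invariant under the
permutations. Writing $S=|S|e^{2i\theta}$, we have at low momentum
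\beq
{\cal L}\supset\frac{f^2}{2}\,(\partial_\mu\theta-gZ'_\mu)^2,
\qquad f^2=8\vev{S}^2 ,
\eeq
so that $f=m_{Z'}/g$. Since the $Z'$ couples to all copies, $g^2$ is at
most of order $1/N$. We neglect $Z'$ exchange and keep its longitudinal
mode $\theta$.

An operator ${\cal O}$ of charge $q$, built from the other fields, can
appear only in the combination
\beq\label{dress}
e^{-iq\theta}{\cal O}={\cal O}-iq\,\theta\,{\cal O}+\dots
\eeq
Each LNV vertex is thus accompanied by a coupling of fixed strength to
$\theta$, and there is only one $\theta$ for all $N$ copies.

Let $\frac12\theta\,h(s)\,\theta$ be the quadratic term of the
one-particle irreducible action, where $s$ is the squared momentum and
$h(s)/s\to f^2$ as $s\to0$. We fix an energy $E\le\Lambda$ and make two
assumptions.

(i) The theory is unitary, causal and stable up to $E$. In particular $h$
is analytic in the half disc $|s|\le E^2$, $\im s>0$, and a weak source
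with complex frequency $|\omega|\le E$ cannot extract energy from the
vacuum.

(ii) Apart from $\theta$ exchange, which $h$ resums, the interactions are
perturbative below $E$. We can then evaluate the vertices of $\theta$ at
lowest order, as in any perturbative unitarity bound. This assumption
refers to the usual operator basis, in which couplings of $\Box\theta$ to
the other fields have been removed by a redefinition of $\theta$.

Nothing is assumed above $E$. This matters, because a spectral
representation extending to infinite energy cannot be taken for granted
once gravity is strong.

To exploit (i), we drive the field along a small multiple of
$\theta(t)=\re e^{-i\omega t}$, with $\omega=\Omega+i\gamma$ and
$\Omega,\gamma>0$. All other fields are held at their vacuum values, so
their sources do no work. The source needed for $\theta$ is
$j=-\re[h(\omega^2)e^{-i\omega t}]$, and its work per unit volume is
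\bea
\int_{-\infty}^t\! j\dot\theta\,dt'&=&\frac{e^{2\gamma t}}{4}
\Big[\frac{\Omega}{\gamma}\im h-\re h\nonumber\\
&&\qquad-\re\big(he^{-2i\Omega t}\big)\Big].
\eea
At $t=\pi/2\Omega$ the last two terms cancel. The work cannot be negative,
and hence $\im h\ge0$ throughout the half disc.

Next we integrate $h(s)(s^{-2}-E^{-4})$ around the boundary of the half
disc, passing above the origin. The origin contributes $-i\pi f^2$. On the
arc $s=E^2e^{i\chi}$ one has $(s^{-2}-E^{-4})\,ds=2E^{-2}\sin\chi\,d\chi$.
The imaginary part of Cauchy's theorem reads
\bea\label{cauchy}
\pi f^2&=&\int_{-E^2}^{E^2}ds\left(\frac1{s^2}-\frac1{E^4}\right)\im h(s)
\nonumber\\
&&+\frac{2}{E^2}\int_0^\pi d\chi\,\sin\chi\,\im h(E^2e^{i\chi}).
\eea
Both integrands are nonnegative. Keeping only $0<s<E^2$ and using the
optical theorem, we arrive at
\beq\label{sumrule}
f^2\ge\sum_X\int_0^{E^2}\frac{ds}{2\pi}
\left(\frac1{s^2}-\frac1{E^4}\right)\int d\Phi_X\,|V_X|^2 .
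\eeq
Here $V_X$ is the proper vertex for $\theta\to X$, and the phase space
$d\Phi_X$ includes the factor $1/\sigma_X$ for identical particles. The
sum runs over the multiparticle states of all copies. Any subset of them
gives a valid inequality.

For numerical values we use the scales of Ref.~\cite{KPS},
\beq\label{bench}
N=10^{32},\qquad \vev{S}=E=1\ {\rm TeV},
\eeq
for which $f/\sqrt N=2.83\times10^{-4}$~eV. We write $v=246$~GeV.

\section{Neutrino Exchange and Lepton Number Violation}
\label{sec-3}

Let $\psi_a$ be the left-handed fields of all neutral fermions of the
theory in the mass basis, with $M={\rm diag}(m_a)$ and $m_a\ge0$. The
matrix $M$ includes the contributions of operators of every dimension. The
number of sterile states and their mixing are arbitrary. We require only
that the largest mass obey $m_{\max}\le E/3$. States far above $E$, such
as the two heavy singlets of Ref.~\cite{KPS}, are integrated out. They
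contribute to $M$ and to the operators of Sec.~\ref{sec-4}.

The active neutrino of flavor $\alpha$ in copy $i$ is
$\sum_aU_{i\alpha,a}\psi_a$. If $Q_0$ is the Hermitian matrix of $B-L$
charges, then
\beq\label{Uprop}
UU^\dagger\le1,\qquad UQ_0=-U .
\eeq
Neutrino exchange at spacelike momentum $p$ in our copy is governed by
\beq\label{meff}
m_{\alpha\beta}(p)=\sum_aU_{1\alpha,a}U_{1\beta,a}F_a,\quad
F_a=\frac{m_a\,p^2}{p^2+m_a^2}.
\eeq
The effective mass of $0\nu\beta\beta$ is $m_{ee}(p)$ at
$p\simeq100$~MeV. For any matrix we write $\|Y\|^2={\rm Tr}\,Y^\dagger Y$.

Besides the couplings (\ref{dress}), the Lagrangian may contain a term
$\partial_\mu\theta\,\psi^\dagger\bar\sigma^\mu C\psi$. It changes the
matrix of $Z'$ couplings from $Q_0$ to $Q=Q_0+C$, which fixes our sign
convention for $C$. Thus $C=0$ if the $Z'$ couples to $B-L$ alone. On the
fermion mass shell the total coupling is
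$\frac i2\theta\,\psi^TY\psi+{\rm h.c.}$, with $Y=Q^TM+MQ$. Since $Q$ is
Hermitian,
\beq\label{Y}
Y_{ab}=\mu\re Q_{ab}+i\delta\im Q_{ab},
\eeq
where $\mu=m_a+m_b$ and $\delta=m_a-m_b$ for the pair under consideration.

The real part of $Y_{ab}$ is a pseudoscalar coupling and the imaginary
part is a scalar one. The spin sums are $2(s-\delta^2)$ and $2(s-\mu^2)$,
respectively, so the two-neutrino states give
\bea\label{cut2}
&&\sum_X\int\frac{d\Phi_X}{2\pi}|V_X|^2
=\sum_{a,b}\frac{\sqrt{(s-\mu^2)(s-\delta^2)}}{16\pi^2s}\\
&&\quad\times\left[(\re Y_{ab})^2(s-\delta^2)
+(\im Y_{ab})^2(s-\mu^2)\right],\nonumber
\eea
where only pairs with $\mu^2<s$ contribute. Each term is at least
$|Y_{ab}|^2(s-\mu^2)^2/16\pi^2s$. Equation (\ref{sumrule}) then yields
\beq\label{Ybound}
\sum_{a,b}w(\mu^2/E^2)\,|Y_{ab}|^2\le16\pi^2f^2 ,
\eeq
with the decreasing function
\bea\label{w}
w(r)&=&\int_r^1\frac{dx}{x}\left(1-\frac rx\right)^2(1-x^2)\\
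&=&(1-r^2)\ln\frac1r-2(1-r)^2\ \ge\ \ln\frac1r-2 .\nonumber
\eea

We now relate $Y$ to the amplitude. Let $F={\rm diag}(F_a)$ and
$Z=QF+FQ^T$, so that
\beq
Z_{ab}=(F_a+F_b)\re Q_{ab}-i(F_a-F_b)\im Q_{ab}.
\eeq
With $R=(p^2+m_a^2)(p^2+m_b^2)$ one has
\beq
F_a\pm F_b=(m_a\pm m_b)\,\frac{p^2(p^2\pm m_am_b)}{R}.
\eeq
The product $R$ is no smaller than any of $(p^2+m_am_b)^2$, $p^4$ and
$p^2\mu^2$. Comparison with (\ref{Y}) gives
\beq\label{ZY}
|Z_{ab}|\le\frac{p^2}{\sqrt R}\,|Y_{ab}|
\le\min\left(1,\frac p\mu\right)|Y_{ab}| .
\eeq

A heavy pair has less weight in (\ref{Ybound}), but by (\ref{ZY}) it also
contributes less to the amplitude. To make this precise, define
\beq\label{ell}
\bar p=\min(p,2m_{\max}),\qquad \ell=\ln\frac{E^2}{\bar p^{\,2}}-2,
\eeq
and suppose $\bar p\le E/100$. We claim that every pair satisfies
\beq\label{weights}
\ell\,\min\left(1,p^2/\mu^2\right)\le w(\mu^2/E^2).
\eeq
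For $\mu\le\bar p$ this follows from (\ref{w}). If $\mu>\bar p$, then
$\bar p=p$, and we need $r\,w(r)\ge\ell\,p^2/E^2$ for $p^2/E^2<r\le4/9$.
For $r\le e^{-3}$ this holds because $r(\ln\frac1r-2)$ is increasing
there. For larger $r$ we have $r\,w(r)\ge e^{-3}w(4/9)>10^{-3}$, whereas
$\ell\,p^2/E^2<10^{-3}$. This proves (\ref{weights}).

Equations (\ref{Ybound}), (\ref{ZY}) and (\ref{weights}) imply
$\|Z\|\le4\pi f/\sqrt\ell$. By (\ref{Uprop}),
\beq
-2\,UFU^T=U\,(Z-CF-FC^T)\,U^T .
\eeq
Multiplication by $U$ does not increase the norm, and $F_a\le\bar p/2$.
Hence $2\|UFU^T\|\le\|Z\|+\bar p\,\|C\|$.

So far no symmetry among the copies has been used. Transitivity tells us
that the $N$ diagonal blocks of $UFU^T$ have equal norms. One of them is
the matrix (\ref{meff}), and therefore
\beq\label{main1}
\Big(\sum_{\alpha,\beta}|m_{\alpha\beta}(p)|^2\Big)^{1/2}
\le\frac{2\pi f}{\sqrt{N\ell}}+\frac{\bar p\,\|C\|}{2\sqrt N}.
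\eeq
This is our first result. It involves no cancellation and no expansion in
masses or mixing angles.

The last term vanishes for a pure $B-L$ coupling. It remains negligible
when we include the two types of dimension six operators that generate
$C$. The first is
$\kappa_{ab}(iS^\dagger D_\mu S+{\rm h.c.})\,
\psi_a^\dagger\bar\sigma^\mu\psi_b$. It gives $\|C\|=f^2\|\kappa\|/2$ and
the $J=1$ partial waves $\kappa_{ab}s/(24\sqrt2\pi)$ for
$SS^\dagger\to\psi\bar\psi$. Their squares sum to at most $1/4$, so
$\|C\|\le6\sqrt2\pi f^2/E^2$ if $S$ is light compared with $E$.

The second is $D_\mu S^\dagger(LH)^\dagger\bar\sigma^\mu\nu^c$. It couples
$\theta$ to a charged lepton, $\nu^c$ and a charged Goldstone boson, with
$|V|^2=2|C_{ab}|^2s_{13}s_{23}/v^2$. Using
$\int d\Phi\,s_{13}s_{23}=s^3/3072\pi^3$ in (\ref{sumrule}), we get
$\|C\|\le64\sqrt3\pi^2vf/E^2$. For the values (\ref{bench}) the two
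contributions add up to $\|C\|<10^3$, which changes (\ref{main1}) by about
one percent. With this allowance, and $\ell\ge16.4$ at $p=100$~MeV,
\beq\label{number}
|m_{ee}|<4.5\times10^{-4}\ {\rm eV}.
\eeq
The KamLAND-Zen limit is 28--122~meV \cite{KZ}, more than sixty times
larger.

Let us show that (\ref{main1}) cannot be improved beyond the constant in
$\ell$. We set $C=0$ and give one neutrino per copy a Majorana mass $m$
through the operator $S(LH)_i(LH)_i$. For $N\to\infty$ at fixed
$b=Nm^2/4\pi^2$, internal $S$ lines are suppressed by $1/N$, and $h$ is
given by the neutrino loop. From (\ref{cut2}),
\bea
h(s)&=&f^2s+b\,s^2\int_{4m^2}^\infty
\frac{\sqrt{1-4m^2/s'}}{s'(s'-s)}\,ds'\nonumber\\
&\simeq&s\left[f^2+2b-b\ln(-s/m^2)\right]
\eea
for $|s|\gg m^2$. States with additional Higgs particles shift the
logarithm by an amount of order $E^2/16\pi^2v^2\simeq0.1$, which we
neglect. With $\ell_m=\ln(E^2/m^2)$, we find on the arc
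\beq
\frac{\im h}{E^2}=\left[f^2-b(\ell_m-2)\right]\sin\chi
+b\,(\pi-\chi)\cos\chi .
\eeq
Since $(\pi-\chi)\cos\chi\ge-\sin\chi$, this is positive for $0<\chi<\pi$
whenever
\beq\label{attain}
m<\frac{2\pi f}{\sqrt{N(\ell_m-1)}} .
\eeq
On the real axis $\im h\ge0$ as well, so $\im h>0$ inside the half disc by
the minimum principle. Moreover $h(s)/s>0$ for $-E^2\le s<0$. The
propagator thus has no ghost or tachyon below $E$.

For the values (\ref{bench}), the limit (\ref{attain}) is
$2.1\times10^{-4}$~eV. It lies within two percent of the bound
(\ref{main1}) for this spectrum, in which $\ell=\ell_m-2-\ln4$. The model
is also weakly coupled close to the limit: for $m=1.8\times10^{-4}$~eV the
phase of $h(E^2)$ is about $0.1$. Adding the observed Dirac masses moves
the threshold and changes only the argument of the logarithm. The maximal
size of LNV in this theory therefore scales as $N^{-1/2}$. The $N^{-2}$
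law of Ref.~\cite{KPS} is a property of its renormalizable truncation.

Equation (\ref{Ybound}) also closes the exception left in Ref.~\cite{KPS},
where the diagonal Majorana coupling of the right-handed neutrinos was
regarded as unconstrained by unitarity. A Majorana mass $m_R$ in every
copy gives $\|Y\|^2=4Nm_R^2$, and so
\beq
f\gtrsim\frac{\sqrt N\,m_R}{2\pi}
\left(\ln\frac{E^2}{4m_R^2}-2\right)^{1/2}.
\eeq
Already $m_R=1$~eV requires $f\gtrsim10^4$~TeV. The dangerous value
$m_R\sim100$~MeV is thus incompatible with TeV scale breaking. By the same
formula, three ordinary Majorana neutrinos with the observed atmospheric
splitting require $f>500$~TeV.

\section{Contact Operators and Lepton Number Violation}
\label{sec-4}

It remains to treat the LNV vertices with three or more legs. We expand
the Higgs fields about their vacuum values and neglect particle masses
relative to $E$. Longitudinal $W$ and $Z$ bosons are replaced by their
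Goldstone bosons.

Let $X$ be a set of $n\ge3$ particles of one copy, with specified flavors,
colors and helicities, and with total charge $q\neq0$. We write the momenta
as $p_j=\lambda_j\tilde\lambda_j$ and put $P=\sum_jp_j$. The contact
amplitude $A_X$ is a Lorentz invariant polynomial in the spinors, of
arbitrary degree, defined at $P=0$. The vertex $V_X$ is a polynomial
defined for all $P$, and (\ref{dress}) implies
\beq\label{ward}
V_X\big|_{P=0}=-iqA_X .
\eeq
Derivative couplings of $\theta$ add terms to $V_X$ that vanish at $P=0$.
We must show that these terms cannot cancel the contribution of $A_X$ to
the sum rule, and that operators of different dimension cannot cancel each
other in it.

Following Ref.~\cite{HM} we use harmonic polynomials. Treat the $4n$
spinor components as independent variables $z$. Declare distinct monomials
orthogonal, with
\beq\label{fock}
\Big\|\prod z^{n_z}\Big\|^2=\prod n_z!\,.
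\eeq
The adjoint of multiplication by $P^{\alpha\dot\alpha}$ is then
\beq
K_{\alpha\dot\alpha}=\sum_j
\frac{\partial^2}{\partial\lambda_j^\alpha\,
\partial\tilde\lambda_j^{\dot\alpha}} .
\eeq
A polynomial $T$ is called harmonic if $K_{\alpha\dot\alpha}T=0$.

The harmonic polynomials are the orthogonal complement of the multiples of
$P$. Iterating this decomposition and using Lorentz invariance, we can
write $V_X$ as a sum of terms
\beq
s^r\,P^{\mu_1}\cdots P^{\mu_j}\,T_{\mu_1\dots\mu_j},
\eeq
where $T$ is homogeneous, harmonic, symmetric and traceless. Terms with
$r\ge1$ are couplings of $\Box\theta$ and are absent in our basis. By
(\ref{ward}) the terms with $j=0$ add up to $-iq\sum A_X^{k\bar k}$, where
\beq
A_X=\sum_{k,\bar k}A_X^{k\bar k}\qquad\mbox{at }P=0 .
\eeq
Here $A_X^{k\bar k}$ is a harmonic scalar of degree $2k$ in $\lambda$ and
$2\bar k$ in $\tilde\lambda$. It corresponds to an operator of dimension
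$\Delta=n+k+\bar k$, and $\bar k-k$ is the total helicity of $X$. Since
$X$ contains fermions, $\Delta\ge4$.

On phase space $\tilde\lambda=\lambda^*$, the energy is
$2p^0=|\lambda|^2$, and $d^3p/[(2\pi)^32p^0]$ may be replaced by
$d^4\lambda/16\pi^4$. Weighted with $e^{-2P^0}$, phase space integrals are
Gaussian. For two polynomials $V$ and $W$, Wick's theorem gives
\beq\label{gauss}
\int\!\frac{d^4P}{(2\pi)^4}\,e^{-2P^0}\!\!\int\! d\Phi_X\,V^*W
=\frac{(e^{K_0}V,\,e^{K_0}W)}{\sigma_X(16\pi^2)^n},
\eeq
where $K_0=K_{1\dot1}+K_{2\dot2}$ and the scalar product is that of
(\ref{fock}). If $V$ and $W$ are homogeneous Lorentz scalars, the inner
integral is a constant times a power of $s$. Equation (\ref{gauss})
determines this constant.

Let $W$ be a harmonic scalar, so that $e^{K_0}W=W$, and take
$V=P^{\mu_1}\cdots P^{\mu_j}T_{\mu_1\dots\mu_j}$ with $j\ge1$. The
commutator $[K,P]$ consists of Lorentz and dilatation generators. Hence
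$e^{K_0}V$ is a sum of components of $T$ multiplied by powers of $P$.
Terms containing $P$ are orthogonal to $W$ because $KW=0$. Terms without
$P$ are orthogonal to $W$ because they lie in a nontrivial irreducible
representation of the group $SU(2)\times SU(2)$, which preserves
(\ref{fock}). Thus the derivative couplings do not interfere with the
$A_X^{k\bar k}$ at any $s$. Harmonic scalars of different degrees are
orthogonal as well.

For $V=W=A_X^{k\bar k}$ we use the integral over the forward light cone,
\beq
\int d^4P\,e^{-2P^0}s^{\Delta-2}
=\frac\pi2\,\Gamma(\Delta)\Gamma(\Delta-1),
\eeq
and obtain
\beq\label{psnorm}
\int\frac{d\Phi_X}{2\pi}\,|A_X^{k\bar k}|^2=
\frac{\|A_X^{k\bar k}\|^2\,s^{\Delta-2}}
{\sigma_X(16\pi^2)^{n-1}\Gamma(\Delta)\Gamma(\Delta-1)} .
\eeq
For a constant amplitude this reproduces the phase space volumes $1/8\pi$
and $s/256\pi^3$ of two and three particles.

The $s$ integral in (\ref{sumrule}) equals
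$2E^{2\Delta-6}/[(\Delta-3)(\Delta-1)]$. Each channel occurs in $N$
copies, and its CPT conjugate contributes equally. Summing over the
channels of our copy with $q>0$, we find
\beq\label{main2}
\sum_{X,k,\bar k}
\frac{4q^2\,E^{2\Delta-6}\,\|A_X^{k\bar k}\|^2}
{\sigma_X(16\pi^2)^{n-1}(\Delta-3)\,\Gamma(\Delta)^2}\le\frac{f^2}{N}.
\eeq
This is our second result. It bounds all $B-L$ violating contact
couplings simultaneously and leaves no flat direction.

Equation (\ref{main2}) also bounds the sum of the whole derivative
expansion. Consider a physical process among the particles of $X$ at
center of mass energy $\sqrt{\hat s}$, so that
$\tilde\lambda_j=\pm\lambda_j^*$. Regard $\lambda$ and $\tilde\lambda$ as
$2\times n$ matrices. Then
\beq
\det\lambda\lambda^\dagger=\det\tilde\lambda\tilde\lambda^\dagger
=(P_{\rm in}+P_{\rm out})^2=4\hat s .
\eeq
Independent $U(n)$ rotations of $\lambda$ and $\tilde\lambda$ preserve
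both the norm (\ref{fock}) and Lorentz invariance. We choose them so that
only the first two columns are nonzero at the given kinematic point. There
$|\vev{12}|^2=|[12]|^2=4\hat s$.

The part of $A_X^{k\bar k}$ that depends on these two columns alone is a
multiple of $\vev{12}^k[12]^{\bar k}$, and its norm is at most
$\|A_X^{k\bar k}\|$. The binomial expansion gives
$\|\vev{12}^k\|^2=k!\,(k+1)!$. Hence
\beq
|A_X^{k\bar k}|^2\le
\frac{(4\hat s)^{k+\bar k}\,\|A_X^{k\bar k}\|^2}
{k!\,(k+1)!\,\bar k!\,(\bar k+1)!}.
\eeq
The Cauchy--Schwarz inequality and (\ref{main2}) now yield
\bea\label{main3}
|A_X|^2&\le&\frac{f^2}{N}\,
\frac{\sigma_X(16\pi^2)^{n-1}}{4q^2E^{2n-6}}\\
&\times&\sum_{k,\bar k}
\frac{(\Delta-3)\,\Gamma(\Delta)^2}{k!\,(k+1)!\,\bar k!\,(\bar k+1)!}
\left(\frac{4\hat s}{E^2}\right)^{k+\bar k},\nonumber
\eea
with $\bar k-k$ fixed. The ratio of successive terms tends to
$(16\hat s/E^2)^2$, so the series converges for $\sqrt{\hat s}<E/4$. In
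this range every LNV contact amplitude is at most an explicit multiple of
$f/\sqrt N$, however many operators contribute to it.

We now evaluate (\ref{main2}) for the standard operators of
$0\nu\beta\beta$ \cite{super1,super2}, using the values (\ref{bench}).
Operators without derivatives are automatically harmonic, because each
particle enters through only one kind of spinor. Let $G_n^2$ be the sum of
$\|A_X\|^2/\sigma_X$ over all such $n$-fermion vertices with $q=2$. Then
\bea\label{G46}
G_4&\le&\frac{1.04\times10^5f}{\sqrt N E^3}
\simeq2.9\times10^{-17}\ {\rm GeV}^{-2},\nonumber\\
G_6&\le&\frac{7.8\times10^9f}{\sqrt N E^6}
\simeq2.2\times10^{-21}\ {\rm GeV}^{-5}.
\eea

The long range $\Delta L=2$ operators are
$(G_F/\sqrt2)\,\epsilon\,jJ^\dagger$, with a factor $1\pm\gamma_5$ in both
the lepton and the quark current. For scalar, vector and tensor currents
the amplitudes are $2\sqrt2\,G_F\epsilon$ times
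\beq
\vev{12}\vev{34},\quad 2\vev{13}[24],\quad
4\big(\vev{13}\vev{24}+\vev{14}\vev{23}\big),
\eeq
up to the choice of chiralities. These are mutually orthogonal, with
squared norms 4, 16 and 192. Summing over three colors we get
\bea
&|\epsilon_S|<2.6\times10^{-13},\qquad|\epsilon_V|<1.3\times10^{-13},&
\nonumber\\
&|\epsilon_T|<3.7\times10^{-14}.&
\eea

The short range operators are normalized to $G_F^2/2m_p$. In this unit
(\ref{G46}) reads $G_6<3.1\times10^{-11}$ for all of them together. As an
example, take $\epsilon_1JJj$ with equal quark chiralities. The squared
norm receives a factor $64$ from the three factors $1\pm\gamma_5$, a
factor $4$ from the electrons, and a factor $48+12$ from the quarks with
unequal and equal colors. Thus $|\epsilon_1|<2.5\times10^{-13}$.

These couplings are renormalized at $E$. The experimental limits on both
classes are of order $10^{-10}$ or weaker \cite{DHP,DGIK}, more than two
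orders of magnitude above our bounds.

Finally we ask what happens for a higher cutoff. For $\vev S=E=10$~TeV and
$N=10^{30}$, Eq.~(\ref{main1}) allows $|m_{ee}|$ up to $0.04$~eV, which is
within experimental reach. For the Weinberg operator this growth soon
stops. If it generates the mass $m_{ee}$, it also gives the amplitude
$4m_{ee}\vev{12}/v^2$ for two electrons and two charged Goldstone bosons.
Here $n=4$, $\Delta=5$ and $\sigma_X=4$, so (\ref{main2}) implies
\beq
|m_{ee}|\le\frac{3(4\pi)^3\,v^2f}{\sqrt N\,E^2}.
\eeq
For $E=\Lambda$ and $\vev S\le\Lambda$, the right side is at most
$6\sqrt2\,(4\pi)^3v^2/M_P$. This is about $0.1$~eV for every $N$, up to
the uncertainty of order one in (\ref{species}).

\section{Conclusions}

We have asked whether a common gauged $B-L$ protects the $N$-copies SM
from the LNV operators that black holes induce. For TeV scale breaking it
does. Every such operator contributes, once for each copy and with a
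positive sign, to the decay constant $f$ of a single Goldstone mode. The
resulting sum rule bounds neutrino exchange for arbitrary mixing, and it
bounds contact amplitudes to all orders in derivatives. It also excludes
the one region in which the earlier cancellation mechanism failed.

The suppression is of order $N^{-1/2}$, and an explicit model comes within
two percent of our bound on the Majorana mass. For $N=10^{32}$ and
$\vev S=1$~TeV this is enough to keep $0\nu\beta\beta$ well below the
present limits. At 10~TeV it no longer is. An observation of the decay
would therefore set a lower limit on $m_{Z'}/g$ in this scenario.

The explicit constants hold at leading order in the couplings below $E$.
We have compared them with data only for neutrino exchange and for the
four- and six-fermion operators without derivatives. Baryon number remains
a separate problem. Proton decay modes that conserve $B-L$ are not
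constrained by our argument. For neutron oscillations, Eq.~(\ref{G46})
guarantees a suppression scale of only about 14~TeV, which is not
sufficient.

\end{document}
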